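\documentclass[aps,prd,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\rd}{\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{The volume gap for quantum polyhedra in loop quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

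\begin{abstract}
\noindent
An $N$-legged $\SU(2)$ intertwiner describes a quantum polyhedron, whose volume was quantized with coherent states by Bianchi, Don\`a and Speziale. They found a gap above zero for $N=4$ and asked whether it survives at higher valence. We prove that it does, for every $N$ and all spins. In any non-degenerate sector whose spins add up to $J$, the volume is at least $c\sqrt{NJ}$ if a face of spin $j$ has area $j$, and at least $cN\sqrt{J}$ if it has area $j+\frac12$ or $\sqrt{j(j+1)}$. The constant $c$ is universal and both orders are optimal. It follows that the volume spectrum has no accumulation point, even when all graphs and all spins are allowed. We also count the states of a polyhedron with volume at most $v$, with no restriction on the number of faces or on their areas. The logarithm of their number is of order $v^{2/3}$, the area of a sphere of volume $v$.
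\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

In loop quantum gravity (LQG) the nodes of a spin network carry $\SU(2)$ intertwiners, which can be read as quantum convex polyhedra \cite{Barbieri,BDS}. Coherent states make this reading precise. They have been constructed for fixed face areas \cite{LS,CF,FKL}, for fixed total area using $\UU(N)$ \cite{FL1,FL2}, and for fluctuating total area using $\SO^*(2N)$ by Girelli and Sellaroli \cite{GS}. These works explain how classical polyhedra emerge at large spins. Here we study a property in which quantum polyhedra differ from classical ones at every value of the spins: they cannot be flattened.

\medskip

The discreteness of volume is one of the main predictions of LQG \cite{RS,AL}. For fixed spins it is automatic, since the intertwiner space has finite dimension. However, a classical polyhedron can have a very large area and a very small volume. Infinitely many sectors could therefore contribute eigenvalues to a bounded interval, and these could accumulate at zero or elsewhere. The absence of accumulation at zero is called the \textit{volume gap}.

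For four legs the situation is understood. Brunnemann and Thiemann \cite{BT} and Brunnemann and Rideout \cite{BR} found that the smallest non-zero eigenvalue of the standard operator grows at least like the square root of the largest spin. Bianchi and Haggard \cite{BH} obtained the estimate $(A_1A_2A_3A_4)^{1/4}$, in terms of the face areas, from Bohr--Sommerfeld quantization. With five to seven legs, the numerical results of \cite{BR} indicate that the eigenvalues of the Ashtekar--Lewandowski operator can accumulate at zero.

Bianchi, Don\`a and Speziale \cite{BDS} introduced a different operator, whose classical limit is the volume of the polyhedron for any number of faces. They observed a gap numerically for the tetrahedron, and asked in Section 5.1 of their paper whether it survives at higher valence or decays. Haggard \cite{Haggard} argued that all quantum polyhedra should have a gap, on the basis of random matrix theory and of numerical evidence for chaos in the pentahedron (see also \cite{CSM}). To our knowledge, no bound uniform in the spins has been proved for this operator.

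\medskip

We answer the question of \cite{BDS} for all valences and all spins. If there are $N$ faces and the spins add up to $J$, every non-zero eigenvalue is at least $c\sqrt{NJ}$ or $cN\sqrt J$, according to the area spectrum one adopts. We exhibit states of the same order of volume. The bound we prove is in fact finer, and for the tetrahedron it has the form predicted in \cite{BH}. Since it grows with both $N$ and $J$, there are finitely many non-degenerate polyhedron states below any volume $v$. We show that their number lies between $\exp(cv^{2/3})$ and $\exp(Cv^{2/3})$. We also show that the inverse scale factor, quantized in the same way, is bounded. The gap and the counting law remain true if the volume is quantized with $\UU(N)$ coherent states.

The proof treats the normals as random variables, distributed according to the Husimi function of an arbitrary intertwiner. A polyhedron is flat when its normals lie on a circle, and the uncertainty principle keeps them away from every circle. The difficulty is that these random normals do not close. They have to be closed by a boost, which can squeeze them together. The main new step is a bound on this boost which holds in every state, uniformly in the spins.

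\medskip

In Section I we estimate the volume of a classical polyhedron in terms of its normals. In Section II we review intertwiners and the volume operator. In Section III we establish the gap, show that it is optimal, count the states and treat the $\UU(N)$ quantization. The longer proofs are in the appendices.

\section{Volume of a polyhedron}\label{sec:classical}

Throughout, $c$ and $C$ are positive universal constants which may change from line to line. In particular they do not depend on the number of faces, the spins or the state. A constant $C_s$ depends only on $s$. We write $X\asymp Y$ for $cY\le X\le CY$. Distances are Euclidean distances in $\R^3$.

Consider areas $A_a>0$ and unit vectors $\nu_a$, $a=1,\dots,N$, which satisfy the \textit{closure condition}
\be\label{closure}
\sum_a A_a\nu_a=0,
\ee
and let $\cA=\sum_aA_a$. If the $\nu_a$ span $\R^3$, Minkowski's theorem \cite{Schneider} gives a convex polyhedron with these face areas and normals, unique up to translations. We denote its volume by $V(A,\nu)$, and set $V(A,\nu)=0$ if the $\nu_a$ are coplanar.

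The formula for $V$ depends on which faces are adjacent, but its order of magnitude does not. Let $\cG_3$ be the family of pairs of points of $S^2$, and $\cG_4$ the family of all circles of $S^2$. For any $n\in(S^2)^N$, closed or not, we define
\be
D_p(A,n)=\inf_{\Gamma\in\cG_p}\sum_aA_a\dist(n_a,\Gamma),\qquad p=3,4.
\ee
The index $p$ is the smallest number of faces for which $D_p$ can be non-zero. The following estimate is a form of the classical fact that the projection body of a convex body in $\R^3$ has volume comparable to $V^2$.

\begin{proposition}[Volume from the normals]\label{prop:classical}
If \eqref{closure} holds, then
\[
V(A,\nu)^2\asymp \cA\,D_3(A,\nu)\,D_4(A,\nu).
\]
\end{proposition}
\begin{proof}
Let $d_3$ and $d_4$ be the minima of $\sum_aA_a\dist(\nu_a,F)$ over lines and planes $F$ through the origin, respectively. For such $F$ we have $\dist(\nu_a,F\cap S^2)\le\sqrt2\dist(\nu_a,F)$, so $D_p\le\sqrt2\,d_p$. Conversely, any $\Gamma\in\cG_p$ lies in an affine line or plane $F+b$, with $b\perp F$. If $\Pi$ is the projection on $F^\perp$, closure gives $\sum_aA_a(\Pi\nu_a-b)=-\cA b$. Hence
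\[
\sum_aA_a|\Pi\nu_a|\le\sum_aA_a|\Pi\nu_a-b|+\cA|b|\le2\sum_aA_a\dist(\nu_a,\Gamma),
\]
and $d_p\le2D_p$. It remains to show that
\be\label{widths}
V^2\asymp\cA\,d_3\,d_4 .
\ee
Both sides vanish for coplanar normals. Otherwise, by John's theorem \cite{Schneider}, a translate of the polyhedron lies between a centred ellipsoid and its dilate by $3$. Let $\ell_1\le\ell_2\le\ell_3$ be the semi-axes, so that $V\asymp\ell_1\ell_2\ell_3$. For a unit vector $u$, the sum $\sum_aA_a|\nu_a\cdot u|$ is twice the area of the projection of the polyhedron along $u$. Comparing with the ellipsoid, and using its axes as coordinates, we get
\[
\sum_aA_a|\nu_a\cdot u|\asymp|Mu|,\qquad M=\mathrm{diag}(\ell_2\ell_3,\ \ell_1\ell_3,\ \ell_1\ell_2).
\]
We sum this over one, two or three orthonormal vectors $u$ and minimize. This gives $d_4\asymp\ell_1\ell_2$, $d_3\asymp\ell_1\ell_3$ and $\cA\asymp\ell_2\ell_3$, whose product is \eqref{widths}.
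\end{proof}

Normals which do not close still determine a polyhedron. Suppose that $2A_a<\cA$ for all $a$ and that the $n_a$ are distinct. Then there is a M\"obius transformation $g$ of $S^2$, unique up to a rotation, such that $\nu_a=g(n_a)$ satisfies \eqref{closure} \cite{KM}. We set
\be
V(n):=V(A,g(n)).
\ee
By the polar decomposition, we can take $g$ to be a \textit{boost} $w\mapsto\sqrt T\,w$. Here $w$ is a stereographic coordinate centred at some point $u\in S^2$, and $T=T(n)\ge1$. This map preserves the families $\cG_p$, and it multiplies distances by factors between $T^{-1/2}$ and $T^{1/2}$. Proposition \ref{prop:classical} therefore gives
\be\label{compare}
c\,T^{-1}\cA\,D_3(A,n)D_4(A,n)\ \le\ V(n)^2\ \le\ C\,T\,\cA\,D_3(A,n)D_4(A,n).
\ee

\section{Volume operator for the polyhedron: a review}

\subsection{Intertwiners as polynomials}

We drop the legs of spin zero and order the others. We write
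\be
j_1\ge j_2\ge\dots\ge j_N\ge\tfrac12,\qquad J=\sum_aj_a,\qquad\kappa=J-2j_1 .
\ee
Note that $N\le2J$. In the harmonic oscillator representation \cite{FL1,GS}, the intertwiner space $\cH_j$ consists of the $\SU(2)$ invariant polynomials $\psi$ in $N$ spinors $z_a=(x_a,y_a)\in\CC^2$ which are homogeneous of degree $2j_a$ in $z_a$. They are automatically $\SL(2,\CC)$ invariant. The space is non-zero exactly when $J$ is an integer and $\kappa\ge0$, which we always assume.

A unit spinor $z_a$ defines a unit vector $n_a=\langle z_a|\vec\sigma|z_a\rangle$, and on unit spinors $|\psi|^2$ depends only on $n$. With $\rd n$ the uniform probability measure on $(S^2)^N$, the norm is
\be\label{norm}
\|\psi\|^2=\prod_a(2j_a+1)\int|\psi|^2\,\rd n .
\ee
A normalized state thus defines a probability measure $\PP_\psi$ on $(S^2)^N$, its \textit{Husimi distribution}. We denote the expectation by $\E_\psi$.

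We will need to look at a state from one of its faces. Placing $n_a$ at the north pole, we expand
\be\label{expansion}
\psi\big|_{z_a=(1,0)}=\sum_k\psi^{(a)}_k\prod_{b\ne a}x_b^{k_b}\,y_b^{2j_b-k_b},\qquad0\le k_b\le2j_b .
\ee
We say that $k$ \textit{occurs at $a$} if $\psi^{(a)}_k\neq0$. Invariance under diagonal matrices shows that in this case
\be\label{sumrule}
\sum_{b\ne a}k_b=J-2j_a\ge\kappa .
\ee

\subsection{The volume operator}

Several area spectra are in use, and we treat them together. In units of $8\pi\gamma\ell_P^2$ we write $A_a=j_a+e_a$, and consider two cases:
\begin{itemize}
\item \textit{unshifted areas}, with $e_a=0$ for all $a$;
\item \textit{shifted areas}, with $\frac13\le e_a\le\frac12$ for all $a$.
\end{itemize}
The second case contains $\sqrt{j(j+1)}$. It also contains $j+\frac12$, which is used in \cite{BH} and is the eigenvalue of $\frac12E_{aa}$ in the symmetric ordering of \cite{GS}. In both cases $j_a\le A_a\le2j_a$.

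We call the spins \textit{non-degenerate} if $N\ge4$ and $2A_a<\cA$ for all $a$. For shifted areas this holds whenever $N\ge4$. For unshifted areas it means $N\ge4$ and $\kappa\ge1$. In the remaining sectors all closed configurations are coplanar, and the volume operator is zero.

\begin{definition}
For non-degenerate spins, the volume operator $\widehat V$ on $\cH_j$ is defined by
\be\label{def}
\langle\psi|\widehat V|\psi\rangle=\E_\psi\,V(n),\qquad\|\psi\|=1 .
\ee
The operators $\widehat{V^{-s}}$ are defined in the same way from the functions $V(n)^{-s}$.
\end{definition}

This is the operator of \cite{BDS}. Indeed, integrating \eqref{norm} along the M\"obius orbits, at fixed cross-ratios $Z$, gives the resolution of the identity $\int\rd\mu(Z)\,|j,Z\rangle\langle j,Z|$ in terms of coherent intertwiners \cite{CF,FKL}. As $V(n)$ is constant on these orbits, \eqref{def} reads\footnote{Conventions differ by a complex conjugation of the spinors. This reflects the polyhedron and does not change its volume.}
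\be
\widehat V=\int\rd\mu(Z)\,V(Z)\,|j,Z\rangle\langle j,Z| .
\ee
Since $V(n)>0$ almost everywhere, $\widehat V$ has no kernel in a non-degenerate sector, as is usual for coherent state operators \cite{ADLMS}. The question is how its smallest eigenvalue $v_{\min}(j)$ depends on the sector.

\section{A volume gap for the $\SU(2)$ intertwiner}

From now on the spins are non-degenerate and the states are normalized. We abbreviate $D_p=D_p(j,n)$, which is within a factor $2$ of $D_p(A,n)$. According to \eqref{compare}, we need lower bounds for $D_3$ and $D_4$, and an upper bound for $T$.

\subsection{Fluctuations of the normals}

The vector $j_an_a$ cannot be localized to better than $\sqrt{j_a}$. A pair of points can follow two of the normals, and a circle can follow three. This suggests the scales
\be
W_p=\sum_{a=p}^N\sqrt{j_a}\quad(p=3,4),\qquad v_j=\sqrt{J\,W_3\,W_4}.
\ee

\begin{proposition}[Uncertainty of the normals]\label{prop:uncertainty}
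For every $\psi\in\cH_j$,
\[
\E_\psi\,D_3^{-s}\le C_s\,W_3^{-s}\quad(0<s<2),\qquad
\E_\psi\,D_4^{-s}\le C_s\,W_4^{-s}\quad(0<s<1).
\]
\end{proposition}
The proof is in Appendix \ref{app:uncertainty}. It does not use the $\SU(2)$ invariance, which enters in the next statement through the sum rule \eqref{sumrule}.

\begin{proposition}[Size of the closing boost]\label{prop:boost}
For every $\psi\in\cH_j$ and every $\tau>0$,
\be\label{tail}
\PP_\psi(T\ge\tau)\le\frac{C\Lambda}{\tau}.
\ee
For shifted areas one can take $\Lambda=1$. For unshifted areas one can take $\Lambda=\theta+N/m$, where $\theta\ge1$ and $m>0$ are any numbers such that
\be\label{condition}
\sum_{b\ne a}\min(k_b,\theta)\ge m\qquad\text{for every $a$ and every $k$ which occurs at $a$.}
\ee
\end{proposition}
The proof is in Appendix \ref{app:boost}. A large boost is needed only when about half of the area points in almost the same direction. Seen from one of the faces of this cluster, the other faces must then be more sharply localized than their spins allow.

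Let us find a value of $\Lambda$ which is valid for all states when the areas are unshifted. We take $\theta=\sqrt{Nj_1/J}\ge1$. By \eqref{sumrule}, the left side of \eqref{condition} is at least $\min(\kappa,\theta)$. Since $k_b\le2j_1$, it is also at least $\kappa\min(1,\theta/2j_1)$. We use the first bound if $j_1\ge J/4$. Otherwise $\kappa>J/2$, and we use the second. In both cases \eqref{condition} holds with $m=\min(\kappa,\theta J/4j_1)$, and $N/m\le N/\kappa+4\theta$. Hence \eqref{tail} holds for every state with $\Lambda=\Lambda_j$, where
\be\label{Lambda}
\Lambda_j=1\quad\text{(shifted)},\qquad
\Lambda_j=\frac N\kappa+\sqrt{\frac{Nj_1}{J}}\le2N\quad\text{(unshifted)}.
\ee

\subsection{The volume gap}

\subsubsection{Lower bound on the spectrum}

We can now state the main result.

\begin{theorem}[Volume gap]\label{thm:gap}
For every $N\ge4$ and all non-degenerate spins,
\be\label{gap}
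v_{\min}(j)\ \ge\ c\,\frac{v_j}{\sqrt{\Lambda_j}} .
\ee
In particular,
\be\label{gapNJ}
v_{\min}(j)\ge c\,N\sqrt J\quad\text{(shifted areas)},\qquad
v_{\min}(j)\ge c\,\sqrt{NJ}\quad\text{(unshifted areas)}.
\ee
Moreover, $\big\|\widehat{V^{-s}}\big\|\le C_s\big(\sqrt{\Lambda_j}/v_j\big)^s$ for $0<s<\frac45$.
\end{theorem}
\begin{proof}
Let $\psi$ satisfy \eqref{tail} with some $\Lambda$. Integrating the tail gives
\be\label{moments}
\E_\psi\,T^q\le C_q\Lambda^q,\qquad0<q<1 .
\ee
By \eqref{compare} we have $V^{-s}\le C_s\,(T/JD_3D_4)^{s/2}$. We apply H\"older's inequality with exponents $\frac52,5,\frac52$. For $s<\frac45$, Proposition \ref{prop:uncertainty} and \eqref{moments} give
\[
\E_\psi V^{-s}\le C_s\,J^{-s/2}\big(\E_\psi T^{5s/4}\big)^{2/5}\big(\E_\psi D_3^{-5s/2}\big)^{1/5}\big(\E_\psi D_4^{-5s/4}\big)^{2/5}
\le C_s\Big(\frac{\sqrt\Lambda}{v_j}\Big)^s .
\]
Jensen's inequality $\E_\psi V\ge(\E_\psi V^{-1/2})^{-2}$ then yields
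\be\label{statewise}
\langle\psi|\widehat V|\psi\rangle\ge c\,\frac{v_j}{\sqrt\Lambda}.
\ee
Taking $\Lambda=\Lambda_j$ proves \eqref{gap} and the last statement. Finally $W_3\ge W_4\ge(N-3)/\sqrt2\ge cN$, so that $v_j\ge cN\sqrt J$. Together with \eqref{Lambda} this gives \eqref{gapNJ}.
\end{proof}

The bounds \eqref{gapNJ} form a reverse isoperimetric inequality: the volume of a quantum polyhedron bounds both its area and its number of faces. For a tetrahedron we have $J\asymp j_1\asymp j_2$ and $\Lambda_j\le8$, so the theorem gives
\be
v_{\min}(j)\ge c\,(j_1j_2j_3j_4)^{1/4},
\ee
which is the scale found semi-classically in \cite{BH}. The cases $s=\frac13$ and $s=\frac23$ show that the inverse scale factor and its square, quantized by \eqref{def}, are bounded uniformly over all non-degenerate sectors. This can be compared with the triad-like operators built from commutators with holonomies, which are unbounded \cite{BT2}.

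\subsubsection{States of smallest volume}

We call the spins \textit{balanced} if the faces can be split into two groups with the same sum of spins. Classically such a polyhedron can collapse, with the two groups of normals pointing in opposite directions.

\begin{proposition}[Optimality]\label{prop:sharp}
\leavevmode
\begin{enumerate}
\item[(i)] For balanced spins, $v_{\min}(j)\le C\sqrt{\Lambda_j}\,v_j$. In particular, $v_{\min}(j)\asymp v_j$ for balanced spins and shifted areas.
\item[(ii)] For shifted areas, any $N\ge4$ and any integer $J\ge N/2$, the minimum of $v_{\min}(j)$ over spins with these values of $N$ and $J$ is $\asymp N\sqrt J$.
\item[(iii)] For unshifted areas, any $N\ge4$ and any integer $J\ge N-2$, the minimum over non-degenerate spins is $\asymp\sqrt{NJ}$.
\end{enumerate}
\end{proposition}
The proof is in Appendix \ref{app:sharp}. The difference between the two bounds in \eqref{gapNJ} is therefore a real effect of the area spectrum. As an example, an even number $N$ of equal spins is balanced and has $\Lambda_j\le5$. For either spectrum its smallest eigenvalue is $\asymp N^{3/2}j_1$, whereas a round polyhedron with these areas has a volume of order $(Nj_1)^{3/2}$.

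\subsection{Counting the states}

We now let the number of faces and the spins vary. Let $\cN(v)$ be the number of eigenvalues of $\widehat V$ not exceeding $v$, with multiplicity, on the space
\be\label{bigspace}
\bigoplus_{N\ge4}\ \bigoplus_{\substack{j_1\ge\dots\ge j_N\\ \text{non-degenerate}}}\cH_j .
\ee
Each collection of spins appears once in this sum, and faces with equal spins remain distinguishable.

\begin{theorem}[Number of states below a given volume]\label{thm:count}
The number $\cN(v)$ is finite for every $v$. For shifted as well as unshifted areas, and for all $v$ larger than a universal constant,
\[
\exp\big(c\,v^{2/3}\big)\le\cN(v)\le\exp\big(C\,v^{2/3}\big).
\]
\end{theorem}
The proof is in Appendix \ref{app:count}. By Proposition \ref{prop:sharp}, the states being counted include polyhedra with area of order $v^2$. Their total entropy is nevertheless of the order of the area of a \textit{sphere} of volume $v$. In particular $\tr e^{-\beta\widehat V}$ is finite on \eqref{bigspace} for every $\beta>0$.

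The volume of a spin network is the sum of the commuting operators of its nodes. An eigenvalue not exceeding $v$ is thus a sum of at most $v/c$ non-zero terms, taken from a finite set. Hence, for a fixed area spectrum, \textit{the volume eigenvalues of all spin networks on all finite graphs form a set with no accumulation point}.

\subsection{Quantization with $\UU(N)$ coherent states}

These results persist if we use coherent states in which the face areas fluctuate. The intertwiners with $N$ legs and a given $J$, zero spins included, form an irreducible representation $\cH^J_N$ of $\UU(N)$ \cite{FL1}. Its coherent states $|J,U\rangle$ can be labelled by $N\times2$ matrices with $U^*U=1$. The rows $u_a$ of $U$ are spinors which define a closed polyhedron with areas $\frac J2|u_a|^2$ \cite{FL2,GS}. If $V(U)$ is its volume and $\rd U$ the invariant probability measure, we set
\be
\widehat V'=\dim\cH^J_N\int\rd U\,V(U)\,|J,U\rangle\langle J,U| .
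\ee
Since $V(U)$ does not depend on the phases of the rows, $\widehat V'$ preserves each $\cH_j$.

\begin{proposition}\label{prop:UN}
If $N\ge4$ and all spins are non-zero, then $\widehat V'\ge c\,v_j\ge cN\sqrt J$ on $\cH_j$. Theorem \ref{thm:count} holds for $\widehat V'$ on the sum of these sectors.
\end{proposition}
The proof is in Appendix \ref{app:UN}.

\section*{Discussion}

We have shown that the polyhedral volume operator has a gap at every valence, that the gap grows with the area and with the number of faces, and that the number of states below a given volume obeys an area law. The mechanism is the uncertainty of the normals, combined with the $\SU(2)$ invariance. No assumption about chaos or level repulsion is needed.

\medskip

Our results concern coherent state quantizations of the volume of the polyhedron. They do not apply to the Rovelli--Smolin and Ashtekar--Lewandowski operators. The gap is of the size of the zero-point fluctuations, so it cannot be carried over to another operator ordering by a semi-classical argument. We have also not estimated the spacing between non-zero eigenvalues, nor tried to obtain good numerical constants.

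\medskip

Several questions remain. One is whether $v^{-2/3}\log\cN(v)$ has a limit, which could be compared with the coefficient of the black hole entropy. Another is the order of $v_{\min}(j)$ for unbalanced spins. Finally, it would be interesting to extend the analysis to quantum group intertwiners, which describe curved polyhedra. There the closing boost would need a replacement.

\appendix

\section{Proof of Proposition \ref*{prop:uncertainty}}\label{app:uncertainty}

For a set $I$ of $p$ faces, $p=3,4$, we define
\be
\eta_I=\inf_{\Gamma\in\cG_p}\ \max_{a\in I}\sqrt{j_a}\,\dist(n_a,\Gamma).
\ee
We first show that
\be\label{smallball}
\PP_\psi(\eta_I<\varepsilon)\le C\varepsilon^{5-p},\qquad\varepsilon>0 .
\ee
We will use that, when some of the normals are fixed, the conditional law of the others is again the Husimi distribution of a vector, in the tensor product of the remaining representations.

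\subsection*{Case 1: three faces}

If $\eta_I<\varepsilon$, two faces $a<b$ of $I$ are close to the same point of $\Gamma$, so that $|n_a-n_b|<2\varepsilon/\sqrt{j_b}$. For fixed $n_a$ this confines $n_b$ to a cap of uniform measure at most $\varepsilon^2/j_b$. The Husimi density of a spin $j_b$ is at most $2j_b+1\le4j_b$. Summing over the three pairs gives \eqref{smallball} with $C=12$.

\subsection*{Case 2: four faces}

We fix the normals outside $I$, and let $f$ be the conditional density on $(S^2)^4$. We use an averaging argument which is standard for Bergman spaces \cite{Luecking}. For $o\in(S^2)^4$, let $w_a$ be a stereographic coordinate centred at $o_a$, and set
\[
B(o)=\{n:\ |w_a|\le j_a^{-1/2}\ \text{for all }a\in I\}.
\]
The measure $|B|$ of this set does not depend on $o$, and $n\in B(o)$ if and only if $o\in B(n)$. In these coordinates $f=|\varphi(w)|^2\prod_a(1+|w_a|^2)^{-2j_a}$, with $\varphi$ holomorphic. On $B(o)$ each factor of the product lies between $e^{-2}$ and $1$. Moreover $|w_a|^2\le2$ there, so the uniform measure is comparable to the Lebesgue measure in $w$. The mean value inequality for $|\varphi|^2$ thus gives $f(o)\le C|B|^{-1}\int_{B(o)}f$. Integrating over $o$ in a set $E$ and exchanging the integrals, we find
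\be\label{carleson}
\int_Ef\ \le\ C\sup_o\frac{|E\cap B(o)|}{|B|}.
\ee

We apply this to $E=\{\eta_I<\varepsilon\}$, and we may assume that $\varepsilon$ is smaller than a universal constant. In the variables $\omega_a=\sqrt{j_a}\,w_a$, the set $B(o)$ is the unit polydisc of $\CC^4=\R^8$. If $n\in E\cap B(o)$, there are four points $n'_a$ on a circle with $|n_a-n'_a|<\varepsilon/\sqrt{j_a}$. They lie in the region $|w_a|\le2$, where the coordinates distort distances by a bounded factor. So $n$ is within $C\varepsilon$, in the variables $\omega$, of the zero set of
\[
P=\det\big(1,\ \mathrm{Re}\,w_a,\ \mathrm{Im}\,w_a,\ |w_a|^2\big)_{a\in I}.
\]
This is a non-zero real polynomial of degree $4$ on $\R^8$. We now use a theorem of Wongkew \cite{Wongkew}: for a non-zero real polynomial on $\R^d$ and $\delta\le R$, the points of a ball of radius $R$ within $\delta$ of its zero set have Lebesgue measure at most $C'\delta R^{d-1}$, where $C'$ depends only on $d$ and the degree. The right side of \eqref{carleson} is therefore at most $C\varepsilon$, which proves \eqref{smallball}.

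\subsection*{Summing over the faces}

Consider the disjoint groups $I_i=\{p(i-1)+1,\dots,pi\}$, for $1\le i\le N/p$. The smallest spin in $I_i$ is $j_{pi}$, so that
\be\label{groups}
D_p\ge\sum_i\sqrt{j_{pi}}\ \eta_{I_i},\qquad\sum_i\sqrt{j_{pi}}\ge\frac{W_p}{p}.
\ee
By convexity of $x\mapsto x^{-s}$,
\[
\E_\psi D_p^{-s}\le(p/W_p)^s\max_i\E_\psi\,\eta_{I_i}^{-s}.
\]
By \eqref{smallball}, the last expectation is at most $C_s$ for $s<5-p$. \qed

\section{Proof of Proposition \ref*{prop:boost}}\label{app:boost}

For two points of $S^2$, let $r(u,n)\in[0,\infty]$ be the tangent of half the angle between them. It is the modulus of the stereographic coordinate of $n$ centred at $u$. For $\tau\ge1$ we define
\be
h_{ab}=\frac1{1+\tau\,r(n_a,n_b)^2},\qquad\Xi_a=\cA-2\sum_{b=1}^NA_bh_{ab}.
\ee
Up to a sign, $\Xi_a$ is the component along $n_a$ of the closure vector, after a boost of parameter $\tau$ centred at $n_a$. The first lemma lets us replace the unknown centre of the closing boost by one of the normals.

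\begin{lemma}\label{lem:cluster}
If $T\ge32\tau$, the faces with $\Xi_a\le0$ have total area at least $\cA/8$.
\end{lemma}
\begin{proof}
Let $u$ be the centre of the closing boost, $r_b=r(u,n_b)$ and $h_b=(1+Tr_b^2)^{-1}$. Since $u\cdot\nu_b=2h_b-1$, closure gives $\sum_bA_bh_b=\cA/2$. Let $\rho\in[0,\infty]$ be the smallest number such that the faces with $r_b\le\rho$ have total area at least $\cA/8$. Then
\be\label{quantile}
\sum_{r_b<\rho}A_b<\frac\cA8,\qquad\sum_{r_b\ge\rho}A_bh_b\ge\frac{3\cA}8 .
\ee
The second inequality gives $(1+T\rho^2)^{-1}\ge\frac38$. Hence $T\rho^2\le2$ and $\rho\le\frac14$.

Fix $a$ with $r_a\le\rho$. It is enough to show that $\sum_bA_b(h_{ab}-h_b)\ge0$. If $\rho=0$, then $n_a=u$ and each term is non-negative, so we assume $\rho>0$. When $\rho r_b\le\frac12$, the triangle inequality for angles gives
\[
r(n_a,n_b)\le\frac{\rho+r_b}{1-\rho r_b}\le4\max(\rho,r_b).
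\]
There are three kinds of faces.
\begin{itemize}
\item If $r_b<\rho$, then $h_{ab}\ge1-16\tau\rho^2\ge h_b-16\tau\rho^2$.
\item If $\rho\le r_b\le1/(2\rho)$, then, using $16\tau\le T/2$ and $T\rho^2\le2$,
\[
h_{ab}\ge\frac1{1+Tr_b^2/2}=h_b\Big(1+\frac{Tr_b^2}{2+Tr_b^2}\Big)\ge h_b\Big(1+\frac{T\rho^2}4\Big).
\]
\item If $r_b>1/(2\rho)$, then $h_b\le4\rho^2/T$, so that $h_{ab}\ge0\ge h_b(1+T\rho^2/4)-6\rho^2/T$.
\end{itemize}
Summing and using \eqref{quantile}, we obtain
\[
\sum_bA_b(h_{ab}-h_b)\ge\cA\rho^2\Big(\frac{3T}{32}-2\tau-\frac6T\Big)\ge0 .\qedhere
\]
\end{proof}

Taking the expectation of the total area of the faces with $\Xi_a\le0$, we deduce that
\be\label{reduction}
\PP_\psi(T\ge32\tau)\le8\max_a\PP_\psi(\Xi_a\le0).
\ee

We now fix $a$. By rotation invariance, the joint law of the variables $\sigma_b=r(n_a,n_b)^2$, $b\ne a$, can be computed with $n_a$ at the north pole, where $\sigma_b=|y_b/x_b|^2$. Integrating over the azimuths removes the cross terms in the squared modulus of \eqref{expansion}. The law is therefore a mixture, over the $k$ which occur at $a$, of product laws. For a given $k$, the variable $\sigma_b$ has on $(0,\infty)$ a density proportional to
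\be\label{beta}
\sigma^{l}(1+\sigma)^{-k-l-2},\qquad\text{with }(k,l)=(k_b,\,2j_b-k_b).
\ee
Furthermore, $h_{aa}=1$ and the sum rule \eqref{sumrule} give
\be\label{Xi}
\Xi_a=\sum_{b\ne a}X_b-e_a,\qquad X_b=k_b+e_b-\frac{2A_b}{1+\tau\sigma_b}.
\ee
The second lemma estimates a single term of this sum.

\begin{lemma}\label{lem:oneface}
Let $k,l\ge0$ be integers with $k+l\ge1$, let $\sigma$ have the law \eqref{beta}, and let $0\le e\le\frac12$. Set
\[
X=k+e-\frac{k+l+2e}{1+\tau\sigma}.
\]
If $\tau\ge32$ and $0\le\gamma\le\frac34(k+e)$, then $\E(\gamma-X)_+\le C(1+\gamma^2)/\tau$.
\end{lemma}
\begin{proof}
Euler's beta integral gives
\be\label{betamoments}
\E\,\sigma^{-1}=\frac{k+1}{l}\quad(l\ge1),\qquad
\frac{\mathrm{Var}(\sigma^{-1})}{(\E\,\sigma^{-1})^2}=\frac{k+l+1}{(k+1)(l-1)}\le\frac2l+\frac2{k+1}\quad(l\ge2).
\ee
If $k=0$, then $l\ge1$ and $(\gamma-X)_+\le2l/(\tau\sigma)$, whose expectation is $2/\tau$.

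Suppose that $k\ge1$. We set $K=k+e-\gamma$, $L=l+e+\gamma$ and $Y=L/(K\tau\sigma)$. Then $(k+1)/8\le K\le k+1$ and
\[
\gamma-X=\frac{L-K\tau\sigma}{1+\tau\sigma}=\frac{K\tau\sigma}{1+\tau\sigma}\,(Y-1).
\]
This is positive only if $Y>1$, that is if $K\tau\sigma<L$. Therefore
\be\label{twobounds}
(\gamma-X)_+\le L\,\mathbf 1_{\{Y>1\}},\qquad(\gamma-X)_+\le\min(K,L)\,(Y-1)_+ .
\ee
For $l\ge1$, \eqref{betamoments} gives $\E Y\le8L/(\tau l)$.

If $l\le\gamma+2$, we have $\PP(Y>1)\le8L/\tau$. For $l\ge1$ this is Markov's inequality. For $l=0$ it follows from $\PP(\sigma<x)=1-(1+x)^{-k-1}\le(k+1)x$. Since $L\le2\gamma+3$, the first bound in \eqref{twobounds} proves the lemma in this case.

If $l>\gamma+2$, then $L\le2l$ and $\E Y\le16/\tau\le\frac12$. Consequently $(Y-1)_+\le\frac12(Y-\E Y)^2$. The second bound in \eqref{twobounds}, together with \eqref{betamoments}, gives
\[
\E(\gamma-X)_+\le\frac12\min(k+1,2l)\Big(\frac2l+\frac2{k+1}\Big)\Big(\frac{16}\tau\Big)^2\le3\Big(\frac{16}\tau\Big)^2\le\frac C\tau .\qedhere
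\]
\end{proof}

We can now conclude. Let $\tau\ge32$ and condition on $k$. Choose numbers $0\le\gamma_b\le\frac34(k_b+e_b)$ such that $G=\sum_{b\ne a}\gamma_b-e_a$ is positive. By \eqref{Xi}, the event $\Xi_a\le0$ implies $\sum_{b\neq a}(\gamma_b-X_b)_+\ge G$. Markov's inequality and Lemma \ref{lem:oneface} give
\be\label{markov}
\PP(\Xi_a\le0\mid k)\le\frac{C}{\tau G}\Big(N+\sum_{b\ne a}\gamma_b^2\Big).
\ee
\begin{itemize}
\item For shifted areas we take $\gamma_b=\frac14$. Then $G\ge(N-3)/4\ge N/16$, and \eqref{markov} is at most $C/\tau$.
\item For unshifted areas we take $\gamma_b=\frac12\min(k_b,\theta)$. Then $G\ge m/2$ by \eqref{condition}, and $\sum_b\gamma_b^2\le\theta G$. So \eqref{markov} is at most $C(\theta+N/m)/\tau$.
\end{itemize}
Averaging over $k$ and using \eqref{reduction} proves \eqref{tail} for $\tau\ge32^2$. For smaller $\tau$ it holds after increasing $C$, since $\Lambda\ge1$. \qed

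\section{Proof of Proposition \ref*{prop:sharp}}\label{app:sharp}

All the lower bounds are contained in Theorem \ref{thm:gap}.

\subsection{Balanced spins}

Let $S$ and $S'$ be the two groups, with $1\in S$, and let $b$ be the first index of $S'$. The tensor product of the representations in each group has a top component of spin $J/2$. We take for $\psi$ the singlet formed from these two components.

The reduced state on $S$ is the normalized projector on the top component. By Schur's lemma it equals $\int\rd u\,\bigotimes_{a\in S}|j_a,u\rangle\langle j_a,u|$, where $|j,u\rangle$ is the spin coherent state along $u$. So the normals of $S$ can be sampled by choosing $u$ uniformly, and then each $n_a$ with density $(2j_a+1)(1-\frac14|n_a-u|^2)^{2j_a}$. This gives $\E|n_a-u|^3\le Cj_a^{-3/2}$. The same holds for $S'$. The faces $1$ and $b$ have the largest spins of their groups. Writing $\|\cdot\|_q$ for the norm of $L^q(\PP_\psi)$, we thus have
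\be
\big\|\dist(n_a,\{n_1,n_b\})\big\|_3\le\frac C{\sqrt{j_a}}\qquad\text{for all }a .
\ee
Let $b'$ be the first index different from $1$ and $b$. We test $D_3$ with $\{n_1,n_b\}$, and $D_4$ with the circle through $n_1,n_b,n_{b'}$. This yields
\be
\|D_3\|_3\le C\sum_{a\ne1,b}\sqrt{j_a}\le CW_3,\qquad
\|D_4\|_3\le C\sum_{a\ne1,b,b'}\sqrt{j_a}\le CW_4 .
\ee
To justify the last step, note that the sum bounding $D_p$ contains an index $a<p$ only if $b\ge p$, and then it contains only one. This index belongs to $S$, so $\sqrt{j_a}\le\sqrt{J/2}\le\sum_{a'\in S'}\sqrt{j_{a'}}\le W_p$.

Finally, \eqref{compare}, H\"older's inequality and \eqref{moments} with $q=\frac34$ give
\[
v_{\min}(j)\le\E_\psi V\le C\sqrt J\,\|T^{1/2}\|_{3/2}\,\|D_3\|_3^{1/2}\|D_4\|_3^{1/2}\le C\sqrt{\Lambda_j}\,v_j .
\]
This proves (i).

For (ii), take $j_3=\dots=j_N=\frac12$, and choose $j_1$ and $j_2$ with $0\le j_1-j_2\le\frac12$ so that the spins add up to $J$. The first face together with $\lfloor(N-2)/2\rfloor$ of the last $N-2$ faces has total spin $J/2$. The spins are therefore balanced, and $v_j\le N\sqrt J$.

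\subsection{Unshifted areas}

For (iii), take $j_1=(J-1)/2$, $j_2=(J-N+3)/2$ and $j_3=\dots=j_N=\frac12$, so that $\kappa=1$. For any closed configuration,
\[
\sum_{a\ge2}j_a|\nu_a+\nu_1|^2=2\sum_{a\ge2}j_a(1+\nu_a\cdot\nu_1)=2\kappa=2 .
\]
By the Cauchy--Schwarz inequality, $\sum_{a\ge3}j_a|\nu_a\times\nu_1|\le\sqrt N$. By closure, $j_2|\nu_2\times\nu_1|$ obeys the same bound. Hence $d_4\le d_3\le2\sqrt N$, and \eqref{widths} shows that $V\le C\sqrt{NJ}$ on the whole phase space. All the eigenvalues of this sector obey the same bound. \qed

\section{Proof of Theorem \ref*{thm:count}}\label{app:count}

\subsection{Lower bound}

Consider $2M\ge4$ spins equal to $\frac12$. The dimension of this sector is the Catalan number $\frac1{M+1}\binom{2M}M\ge2^{M-1}$. Its total area is at most $2M$, so the isoperimetric inequality gives $\widehat V\le CM^{3/2}$. Choosing $M=\lfloor(v/C)^{2/3}\rfloor$ proves the lower bound.

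\subsection{Number of sectors}

Let $v\ge1$. By \eqref{gapNJ}, a sector contributes to $\cN(v)$ only if
\be\label{NJ}
NJ\le Cv^2 .
\ee
This leaves at most $Cv^4$ pairs $(N,J)$, and already shows that $\cN(v)$ is finite. The sectors with a given pair correspond to partitions of $2J$ into $N$ parts. For any $\beta>0$, the generating function of partitions bounds their number by
\[
e^{2\beta J}\prod_{i=1}^N\frac1{1-e^{-\beta i}}\le\exp\Big(2\beta J+2\sqrt{N/\beta}\Big),
\]
where we used $-\log(1-e^{-x})\le\log(1+1/x)\le x^{-1/2}$. For $\beta=(N/J^2)^{1/3}$ this is $\exp\big(4(NJ)^{1/3}\big)$. Hence at most $\exp(Cv^{2/3})$ sectors contribute. It remains to show that each of them contributes at most $\exp(Cv^{2/3})$ eigenvalues.

\subsection{Number of states in a sector}

By concavity of the logarithm and $\log(1+x)\le3x^{1/3}$,
\be\label{dimension}
\log\dim\cH_j\le\sum_a\log(2j_a+1)\le N\log\Big(1+\frac{2J}N\Big)\le C(N^2J)^{1/3}.
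\ee
For shifted areas a contributing sector has $N^2J\le Cv^2$, and we are done.

For unshifted areas the sector can be much larger, and we use the dependence of Proposition \ref{prop:boost} on the state. For an integer $1\le m\le N$, let $\cH_j^{(m)}$ be the subspace on which $\psi_k^{(a)}=0$ for every $a$ and every $k$ with fewer than $m$ non-zero entries. By \eqref{sumrule}, only those $k$ with $\sum_bk_b\le J$ give a non-trivial condition. Since $m\le N\le2J$,
\be\label{codim}
\operatorname{codim}\cH_j^{(m)}\le N\binom Nm\binom{J+m}m\le N\Big(\frac{3eJ}m\Big)^{2m}\le N\exp\big(C(m^2J)^{1/3}\big).
\ee
A state in $\cH_j^{(m)}$ satisfies \eqref{condition} with $\theta=1$, so we can take $\Lambda=2N/m$. By \eqref{statewise} there is a universal $c_1>0$ such that
\be\label{subspace}
\langle\psi|\widehat V|\psi\rangle\ge c_1\sqrt{mNJ},\qquad\psi\in\cH_j^{(m)} .
\ee
Let $m$ be the smallest positive integer with $c_1\sqrt{mNJ}>v$. By minimality and \eqref{NJ}, we have $mNJ\le Cv^2$.
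\begin{itemize}
\item If $m>N$, then $N^2J\le Cv^2$ and \eqref{dimension} is enough.
\item If $m\le N$, then by \eqref{subspace} the span of the eigenvectors with eigenvalue at most $v$ meets $\cH_j^{(m)}$ only in $0$. Its dimension is thus bounded by \eqref{codim}, where $m^2J\le mNJ\le Cv^2$ and $N\le Cv^2$.
\end{itemize}
In both cases the sector contributes at most $\exp(Cv^{2/3})$ eigenvalues. \qed

\section{Proof of Proposition \ref*{prop:UN}}\label{app:UN}

Let $U_0$ be the matrix whose first two rows form the identity and whose other rows vanish. On $\cH_N^J$, evaluation at $U_0$ vanishes on every sector except $j=(\frac J2,\frac J2,0,\dots,0)$, which is spanned by the highest weight vector. By $\UU(N)$ covariance, the overlap of $\psi$ with $|J,U\rangle$ is then proportional to $\psi(U)$, up to the conjugation of the labels. Using Schur's lemma for the normalization, we see that $\langle\psi|\widehat V'|\psi\rangle$ is the mean of $V(U)$ for the probability measure proportional to $|\psi(U)|^2\rd U$.

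Let $\psi\in\cH_j$, and let $z$ be a random $N\times2$ matrix with rows $z_a$ and density proportional to $|\psi(z)|^2e^{-\tr z^*z}$. We decompose it in two ways.
\begin{itemize}
\item Write $z=UM^{1/2}$ with $M=z^*z$. The Lebesgue measure is proportional to $(\det M)^{N-2}\rd U\,\rd M$, and $\SL(2,\CC)$ invariance gives $|\psi(z)|^2=(\det M)^J|\psi(U)|^2$. So $U$ has the law above, and $M$ has density proportional to $(\det M)^{N+J-2}e^{-\tr M}$ on positive matrices. The Wishart integral $\int(\det M)^{q-2}e^{-\tr M}\rd M=\pi\Gamma(q)\Gamma(q-1)$ gives
\[
\E\,\frac1{\det M}=\frac1{(N+J-1)(N+J-2)}\le\frac1{J^2}.
\]
\item By homogeneity, the directions $n_a$ of the rows have the law $\PP_\psi$, and $R_a=|z_a|^2$ has the gamma law of shape $2j_a+2$. Thus $\E\tr M=2J+2N\le6J$ and $\E(j_a/R_a)\le\frac12$.
\end{itemize}
Let $\mu_+\ge\mu_-$ be the eigenvalues of $M$. The polyhedron of $U$ has total area $J$, and its face areas are at least $JR_a/2\mu_+$. Its normals are obtained from the $n_a$ by a boost with $T=\mu_+/\mu_-$. Proposition \ref{prop:classical} then gives
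\be\label{VU}
V(U)^2\ge cJ^3\,\frac{\mu_-}{\mu_+^3}\,D_3(R,n)D_4(R,n)\ge cJ^3\,\frac{\det M}{(\tr M)^4}\,D_3(R,n)D_4(R,n).
\ee
As in \eqref{groups}, we have
\[
D_p(R,n)\ge\sum_i\sqrt{j_{pi}}\ \eta_{I_i}\min_{a\in I_i}\frac{R_a}{j_a}.
\]
By \eqref{smallball}, $\E\log\eta_{I_i}\ge-C$. By Jensen's inequality, the logarithm of the minimum has mean at least $-\log\sum_{a\in I_i}\E(j_a/R_a)\ge-\log2$. Concavity of the logarithm now gives $\E\log D_p(R,n)\ge\log W_p-C$. Similarly $\E\log\det M\ge2\log J$ and $\E\log\tr M\le\log6J$. Inserting these bounds in \eqref{VU}, we find
\[
\langle\psi|\widehat V'|\psi\rangle\ge\exp\big(\E\log V(U)\big)\ge c\,v_j .
\]
The proof of Theorem \ref{thm:count} for shifted areas uses only the lower bound $cN\sqrt J$ and the isoperimetric inequality, so it applies to $\widehat V'$. \qed

\end{document}
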